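\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exactly periodic and linearly stable soliton molecules of any size in dispersion-managed optical fiber: Any number of bits per clock period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dispersion-managed (DM) fiber can carry exactly periodic, linearly stable molecules with any number of solitons. For every $N_{\max}$, an open set of tapered dispersion maps with zero mean supports $N$-soliton molecules for all $N\le N_{\max}$ at once. They solve the full nonlinear Schr\"odinger equation, without averaging or trial functions. We obtain their binding force, equilibrium separations and vibration frequencies. A launch error of size $\delta$ remains of that size, up to a phase, for order $1/\delta$ dispersion periods. One fiber therefore supports an alphabet of $2^b$ such symbols for any prescribed number $b$ of bits per clock period.
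\end{abstract}

\maketitle

\section{Introduction}

The capacity of a fiber link depends on how many distinguishable signals fit in a time slot and survive the journey. Solitons survive well, but a slot that is either empty or holds one soliton carries a single bit. Bound states of several solitons, known as soliton molecules, offer a larger alphabet.

Molecules of two and three solitons have been observed in DM fibers \cite{SPM,RHM}, which gives two bits per clock period. Multi-hump pulses have been computed by numerical averaging \cite{MY}, and molecules of up to twelve solitons have been described by Gaussian trial functions in an averaged model \cite{BAK}. Boudjem\^aa \cite{B} treated five and seven solitons in the nonaveraged equation and proposed a three-bit alphabet.

The obstacle is stability. The long molecules of \cite{B} last at most eight dispersion periods in the simulations reported there. Tightly bound three-soliton molecules were found to break up after tens of periods, although more widely spaced ones travel much farther \cite{HM}. Rigorous work has concentrated on ground states of the averaged equation \cite{ZGJT,HL,HHMV}. At nonzero mean dispersion even a single DM soliton is expected to radiate \cite{PY}. We know of no published proof that a DM fiber carries an exactly periodic, stable molecule.

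Here we give such a proof for every number of solitons, by choosing the dispersion map suitably. Several earlier ideas enter. Kumar and Hasegawa \cite{KH} showed that chirp and a tapered dispersion profile produce an effective parabolic trap. Carles \cite{C} used the same lens transformation to find eigenvectors of the mass-critical scattering operator. The higher modes of the trapped equation are known to resemble antiphase soliton chains \cite{KAT}. Such chains have been modeled by a complex Toda lattice \cite{GBS}, and the stability of the first few modes has been studied numerically \cite{ZAKP}. We derive the facts we need about these chains with standard multipulse and index methods \cite{San,KKS}. The new step is to close the dispersion period exactly in a finite fiber and to exclude all of the infinitely many parametric resonances, so that Krein's strong stability argument \cite{DK} applies.

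\section{Dispersion-managed nonlinear Schr\"odinger equation}\label{model}

In dimensionless form, with gain and loss absorbed into $\gamma$, the envelope obeys \cite{B}
\begin{equation}\label{nls}
iQ_Z-\frac{D(Z)}2Q_{TT}+\gamma(Z)|Q|^2Q=0 .
\end{equation}
The coefficients have period $L$, and $|D|$ and $\gamma$ lie between positive constants. A period consists of an anomalous segment ($D<0$), which contains $Z=0$, and a normal segment ($D>0$). We assume zero mean dispersion. Then $r(Z)=-\frac12\int_0^ZD$ is periodic: it rises through an interval in the first segment and falls back in the second. With $r$ as coordinate,
\begin{equation}\label{nlsr}
iQ_r+Q_{TT}+\psi(r)|Q|^2Q=0 .
\end{equation}
Here $\psi=\psi_a$ in the anomalous segment and $\psi=-\psi_n$ in the normal one, where $\psi_a,\psi_n$ are the values of $2\gamma/|D|$ in the two segments. Extend both by zero to $r\in\mathbb R$ and put
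\begin{equation}\label{rho}
\rho=\|\psi_a-\psi_*\|+\|\psi_n\|,\qquad \psi_*=\frac2{\sqrt{1+4r^2}} .
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, $\la f,g\ra={\rm Re}\int\bar fg$ and $\Omega(f,g)={\rm Im}\int\bar fg$. The space $\Sigma$ has norm $\|f\|+\|f'\|+\|Tf\|$.

The number $\rho$ can be made arbitrarily small. For example, take $\gamma=1$, $L=2\Lambda+2$ and
\begin{equation}\label{cosh}
D(Z)=\begin{cases}-\cosh Z,&|Z|<\Lambda,\\ \sinh\Lambda,&\Lambda<Z<\Lambda+2.\end{cases}
\end{equation}
Then $2r=\sinh Z$ and $\psi_a=\psi_*$ in the anomalous segment, and $\rho\le4/\sqrt{\sinh\Lambda}$. Fine zero-mean staircase approximations of (\ref{cosh}) serve equally well. So does the two-step map $D=\mp2$ with $|r|\le R$ and $R$ large, if distributed gain makes $\gamma=\psi_*(r)$ in the anomalous segment and $\gamma=\psi_*(R)$ in the normal one.

The solitons will have amplitude $\sqrt\mu$. Their scaled positions $X_j$, with separations $\Delta_j=X_{j+1}-X_j$, are governed by the strictly convex binding potential
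\begin{equation}\label{W}
W(X)=\frac1{\mu^2}\sum_{j=1}^NX_j^2+8\sum_{j=1}^{N-1}e^{-\Delta_j}.
\end{equation}
Let $X^0$ be its minimizer. Set $q=\sqrt{1+4r^2}$ and $\tau=\frac12\arctan2r$.

\begin{theorem}
Fix $N_{\max}$. For every sufficiently large $\mu$ outside a countable set there is $\rho_0>0$ such that every zero-mean map with $\rho<\rho_0$ carries solutions $Q_N$ of (\ref{nls}), $1\le N\le N_{\max}$, with $f_N=Q_N(0,\cdot)\in\Sigma$ and the following properties.

(a) $Q_N(Z+L,T)=e^{i\vartheta}Q_N(Z,T)$ for all $Z$ and $T$, where $\vartheta=\pi(\mu+2N-1)/2$.

(b) Throughout the anomalous segment containing $Z=0$, with $x=\sqrt\mu\,T/q$,
\begin{multline*}
Q_N=\sqrt{\mu/q}\;e^{i\mu\tau+irT^2/q^2}\\
\times\Big[\sum_{j=1}^N(-1)^j\sech(x-X_j^0)+\eta(Z,x)\Big],
\end{multline*}
where $\|\eta(Z,\cdot)\|_{H^1}\le1/\mu$. As $\mu\to\infty$,
\begin{equation}\label{sep}
\Delta_j^0=\ln\frac{4\mu^2}{j(N-j)\ln\mu}+o(1).
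\end{equation}

(c) All Floquet multipliers of $Q_N$ lie on the unit circle. Every $L^2$ solution of the linearized equation stays bounded, apart from a phase shift (a real multiple of $iQ_N$) that grows at most linearly.

(d) There are $c,C>0$ such that any solution with $\|Q(0)-f_N\|\le\delta\le c$ satisfies
\[
\min_\alpha\|Q(nL)-e^{i\alpha}f_N\|\le C\delta\quad\text{for }0\le n\le c/\delta .
\]
\end{theorem}

We first describe the period map. Write $\tilde Q(r)=e^{-ir\partial_T^2}Q(r)$.

\begin{lemma}\label{flow}
Let $\mathcal X=L^2$ or $\Sigma$, let $\psi\in L^2$ be real, and let $r_0\in[-\infty,\infty]$. Equation (\ref{nlsr}) has a unique solution in $L^8_rL^4_T$ with prescribed $\tilde Q(r_0)\in\mathcal X$. The map $(\psi,\tilde Q(r_0))\mapsto\tilde Q\in C([-\infty,\infty];\mathcal X)$ is real analytic. The flow conserves $\|Q\|$ and its linearization conserves $\Omega$.
\end{lemma}

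\begin{proof}
The Strichartz estimates \cite{Caz} bound the $L^\infty_rL^2_T\cap L^8_rL^4_T$ norm of a solution of $iQ_r+Q_{TT}=F$ by the $L^2$ norm of its data and $\|F\|_{L^{8/7}L^{4/3}}$. By H\"older's inequality,
\begin{equation}\label{holder}
\|\psi Q_1\bar Q_2Q_3\|_{L^{8/7}L^{4/3}}\le\|\psi\|\prod_j\|Q_j\|_{L^8L^4}.
\end{equation}
So the Duhamel map is a contraction on any interval $I$, bounded or not, on which $\|\psi\|_{L^2(I)}\|Q\|^2$ is small. It is polynomial in $(\psi,Q)$, so its fixed point is analytic. The norm $\|Q\|$ is conserved because $\psi$ is real, and finitely many such intervals cover $\mathbb R$. For $\Sigma$, apply the same estimate to $\Gamma Q$ with $\Gamma=i\partial_T$ and $\Gamma=T+2ir\partial_T$. Both commute with the linear equation and satisfy $\Gamma(|Q|^2Q)=2|Q|^2\Gamma Q-Q^2\overline{\Gamma Q}$. Finally, $\Omega$ is conserved because $z\mapsto2|Q|^2z+Q^2\bar z$ is symmetric for $\la\cdot,\cdot\ra$.
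\end{proof}

The period map $\Phi:Q(0)\mapsto Q(L)$ evolves $\tilde Q$ from $r=0$ to $\infty$ with $\psi_a$, from $\infty$ to $-\infty$ with $-\psi_n$, and from $-\infty$ to $0$ with $\psi_a$. By Lemma \ref{flow} it is defined and jointly analytic for all $(\psi_a,\psi_n)\in L^2\times L^2$. Let $\Phi_*$ be its value at $(\psi_*,0)$.

To compute $\Phi_*$, use the lens transformation
\begin{equation}\label{lens}
Q(r,T)=q^{-1/2}e^{irT^2/q^2}v(\tau,y),\qquad y=T/q .
\end{equation}
It maps the free equation to $iv_\tau=Hv$, with $H=-\partial_y^2+y^2$, so that $\tilde Q(r)=e^{i\tau H}v(\tau)$. Since $dr/d\tau=q^2$, it maps (\ref{nlsr}) with $\psi=\psi_*$ to
\begin{equation}\label{gp}
iv_\tau=Hv-2|v|^2v,\qquad|\tau|<\pi/4 .
\end{equation}
Let $G_\tau$ be the flow of (\ref{gp}) and $P$ the reflection $y\mapsto-y$. The eigenvalues of $H$ are $2n+1$, so $e^{i\pi H/2}=iP$. Hence
\begin{equation}\label{ideal}
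\Phi_*=G_{\pi/4}\,e^{i\pi H/2}\,G_{\pi/4}=iP\,G_{\pi/2}.
\end{equation}
Suppose that $\phi$ is real, has parity $p=(-1)^{N-1}$, and solves $(H+\mu)\phi=2\phi^3$. Then $G_\tau\phi=e^{i\mu\tau}\phi$, and therefore $\Phi_*(\phi)=e^{i\vartheta}\phi$.

\section{Binding force and equilibrium separations}\label{bind}

Fix $N$, and put $\ep=1/\mu$ and $\ell=\ln\mu$. We write $O_*(a)$ for $O(a\ell^C)$ with $C$ depending only on $N$. With $\phi(y)=\sqrt\mu\,u(x)$ and $x=\sqrt\mu\,y$, the equation for $\phi$ becomes
\begin{equation}\label{stat}
F(u):=-u''+u+\ep^2x^2u-2u^3=0 .
\end{equation}

\begin{lemma}\label{chain}
The separations of $X^0$ satisfy (\ref{sep}). For small $\ep$, Eq.~(\ref{stat}) has a real Schwartz solution $u$ of parity $p$, analytic in $\ep$, that differs from $\sum_j(-1)^j\sech(x-X^0_j)$ by $O_*(\ep^2)$ in $H^2$.
\end{lemma}

\begin{proof}
Summing the equations $\partial_iW=0$ over $i\le j$ shows that they are equivalent to $\sum X_i=0$ and
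\[
e^{-\Delta_j}=-\frac{\ep^2}4\sum_{i\le j}X_i=\frac{\ep^2}4\sum_kg_{jk}\Delta_k .
\]
Here $g_{jk}=\min(j,k)[N-\max(j,k)]/N$ and $\sum_kg_{jk}=j(N-j)/2$. Substitute $\Delta_j=2\ell-\ln[\ell j(N-j)/4]+t_j$. For $|t|\le1$ the equations read $e^{-t_j}=1+O(\ln\ell/\ell)$, so Brouwer's theorem gives a solution with $t=O(\ln\ell/\ell)$. By strict convexity it is $X^0$. This proves (\ref{sep}).

Now let $|X-X^0|\le1$, and set $s_j=(-1)^j\sech(x-X_j)$ and $U=\sum s_j$. Then $X_j=O(\ell)$ and $e^{-\Delta_j}=O_*(\ep^2)$. For $j\ne k$, the product $s_js_k$ is $O_*(\ep^2)$ in $L^1\cap L^\infty$, and it is $O_*(\ep^4)$ if $|j-k|\ge2$. The same holds after differentiating the factors or multiplying by powers of $x$. From $|\sech t-2e^t|\le e^{2t}$ we also get
\begin{equation}\label{overlap}
\int\sech^3x\,\sech(x-\Delta)\,dx=4e^{-\Delta}+O(e^{-2\Delta}),
\end{equation}
and this expansion may be differentiated in $\Delta$.

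For real $u$ with $\|u-U\|_\infty=O_*(\ep^2)$, define
\[
L_-=-\partial_x^2+1+\ep^2x^2-2u^2,\qquad L_+=L_--4u^2 .
\]
For one soliton and $\ep=0$, the spectra are $\{0\}\cup[1,\infty)$ for $L_-$ and $\{-3,0\}\cup[1,\infty)$ for $L_+$. Localize around each soliton with a quadratic partition of unity whose gradients are $O(1/\ell)$, and drop $\ep^2x^2\ge0$. This shows that $L_-$ has at most $N$, and $L_+$ at most $2N$, eigenvalues below $1/2$. They are accounted for by the approximate eigenfunctions $s_j$ of $L_-$ and $s_j^2,s_j'$ of $L_+$, with errors $O_*(\ep^2)$.

Let $\Pi_-$ and $\Pi_+$ project onto the orthogonal complements of $\{s_j\}$ and $\{s_j'\}$, respectively. It follows that the compressions $\Pi_\pm L_\pm\Pi_\pm$ have uniformly bounded inverses $R_\pm$. Moreover, $R_-$ is positive and $R_+$ has exactly $N$ negative eigenvalues.

We have $F(U)=\ep^2x^2U-2(U^3-\sum s_j^3)=O_*(\ep^2)$ in $L^2$. Use the norm $\|(-\partial_x^2+1+\ep^2x^2)w\|$, which uniformly controls the $H^2$ norm. The contraction principle gives a unique small $w=\Pi_+w$ with $\Pi_+F(U+w)=0$, and $w=O_*(\ep^2)$. Differentiating these two equations gives $\partial_Xw=O_*(\ep^2)$.

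It remains to make the forces $c_j=\la F(U+w),s_j'\ra$ vanish. Since $L_+s_j'=O_*(\ep^2)$, the terms containing $w$ are $O_*(\ep^4)$. So are all terms with two small factors $s_is_k$, or with one such factor and $\ep^2$. Thus
\begin{align*}
c_j&=\ep^2\!\int x^2s_js_j'+2\sum_{k=j\pm1}\int s_j^3s_k'+O_*(\ep^4)\\
&=-2\ep^2X_j-8e^{-\Delta_j}+8e^{-\Delta_{j-1}}+O_*(\ep^4),
\end{align*}
where terms with a nonexistent neighbor are omitted. The binding force is therefore $-\partial_jW+O_*(\ep^4)$, and the remainder obeys the same bound after differentiation in $X$.

The Hessian of $W$ is $2\ep^2+8K\ge2\ep^2$, where
\begin{equation}\label{K}
\xi\cdot K\xi=\sum_{j=1}^{N-1}e^{-\Delta_j}(\xi_{j+1}-\xi_j)^2 .
\end{equation}
So the vector field $(-c_j)$ is strongly monotone on the ball $|X-X^0|\le1$ and points outward on its boundary. It has exactly one zero. This zero is nondegenerate and lies within $O_*(\ep^2)$ of $X^0$, and $u=U+w$ solves (\ref{stat}). Uniqueness gives the parity, and together with the implicit function theorem it gives analyticity in $\ep$. Repeated use of (\ref{stat}) shows that $u$ is Schwartz.
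\end{proof}

By (\ref{sep}) the outer bonds are the longest. For seven solitons, $\Delta_1-\Delta_2\to\ln(5/3)$ and $\Delta_1-\Delta_3\to\ln2$.

\section{Vibrations and resonances}\label{vib}

Linearize (\ref{gp}) by writing $v=e^{i\mu\tau}(\phi+z)$ with $z=a+ib$. Then $z_\tau=Az$, that is,
\[
a_\tau=\cL_-b,\qquad b_\tau=-\cL_+a,
\]
where $\cL_-=H+\mu-2\phi^2$ and $\cL_+=\cL_--4\phi^2$. In the variable $x$ these operators are $\mu L_\mp$, respectively. A \emph{mode} is a real pair $(a,b)$ with
\[
\cL_+a=\nu b,\qquad\cL_-b=\nu a,\qquad\la a,b\ra=1 .
\]
The normalization fixes the sign of the real frequency $\nu$, which is the sign of the energy of the mode.

\begin{lemma}\label{modes}
For large $\mu$, the operator $\cL_+$ is invertible and $a_0=-\cL_+^{-1}\phi$ satisfies $\la a_0,\phi\ra>0$. There are modes $(a_j,b_j)$, $j\ge1$, of definite parity, with $\la a_j,b_k\ra=\delta_{jk}$ and $\la a_j,\phi\ra=\la a_0,b_j\ra=0$, such that every $z\in L^2$ has a unique expansion
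\begin{equation}\label{expand}
z=\alpha a_0+i\beta\phi+\sum_j({\rm Re}\,\zeta_j\,a_j+i\,{\rm Im}\,\zeta_j\,b_j).
\end{equation}
The squared $L^2$ and $\Sigma$ norms are equivalent to $\alpha^2+\beta^2+\sum|\nu_j|^\theta|\zeta_j|^2$ with $\theta=0$ and $\theta=1$, respectively.

There is a center-of-mass mode with $\nu=2$. For $k=1,\dots,N-1$ there are a position mode and a phase mode, with
\begin{equation}\label{freq}
\begin{split}
\nu_k^+&=\sqrt{\omega_k^2+4}+O(\mu^{-1/2}),\\
\nu_k^-&=-\omega_k+O(\mu^{-1/2}),\\
\omega_k^2&=4k(k+1)\ln\mu\,[1+o(1)].
\end{split}
\end{equation}
These $2N-1$ slow frequencies are analytic in $\mu$. All other modes are fast: $\nu_j\ge c_0\mu$, with $c_0>0$ independent of $\mu$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a matrix.} We work in the variable $x$, with $\lambda=\nu/\mu$. For $j\ne k$, the overlap bounds give, up to $O_*(\ep^4)$,
\[
\la s_j,L_-s_k\ra=-2\!\int\! s_j^3s_k,\qquad
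\la s_j',L_+s_k'\ra=2\!\int\! s_j^3s_k''.
\]
For neighbors at distance $\Delta$, these equal $8e^{-\Delta}$ and $-8e^{-\Delta}$ by (\ref{overlap}). The exact identities $L_-u=0$ and $L_+u'=-2\ep^2xu$ determine the row sums, again up to $O_*(\ep^4)$:
\[
\la s_j,L_-U\ra=0,\qquad\la s_j',L_+U'\ra=2\ep^2 .
\]
Hence, up to $O_*(\ep^4)$, the two matrices are $-8K$ and $2\ep^2+8K$. Next, up to $O_*(\ep^2)$,
\begin{equation}\label{gen}
\begin{split}
L_-[(x-X_k)s_k]&=-2s_k',\\
L_+[s_k+(x-X_k)s_k']&=-2s_k .
\end{split}
\end{equation}
The first bracket is orthogonal to all $s_j$, and the second to all $s_j'$, up to the same error. Therefore $\la s_j',R_-s_k'\ra=\frac12\delta_{jk}$ and $\la s_j,R_+s_k\ra=-\frac12\delta_{jk}$ up to $O_*(\ep^2)$, where $R_\pm$ are extended by zero.

The mode equations say that $(a,b)$ is in the kernel of
\[
\begin{pmatrix}L_+&-\lambda\\-\lambda&L_-\end{pmatrix}.
\]
For complex $\lambda$ in a small fixed disc, the compression of this operator by $\diag(\Pi_+,\Pi_-)$ has inverse $\diag(R_+,R_-)+O(|\lambda|)$. Eliminate that block. Since $\la s_j',s_k\ra=O_*(\ep^2)$, the Schur complement on the vectors $(s_j',0)$ and $(0,s_j)$ is the analytic symmetric matrix
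\begin{multline}\label{schur}
S(\lambda)=\diag\big(2\ep^2+8K-\tfrac12\lambda^2,\ \tfrac12\lambda^2-8K\big)\\
+O(|\lambda|^3)+O_*(\ep^2|\lambda|+\ep^4).
\end{multline}

By (\ref{sep}), $K=\frac14\ep^2\ell\,[K_0+o(1)]$, where $K_0$ is defined as in (\ref{K}) with weights $j(N-j)$. The matrix $K_0$ maps the sequence $j^k$ to $k(k+1)j^k$ plus lower powers. Thus $K$ has simple eigenvalues $\kappa_0=0$ and $\kappa_k=\frac14\ep^2\ell\,k(k+1)[1+o(1)]$ for $1\le k<N$.

At $\lambda=0$ the two blocks decouple, and the inertia of each adds to that of $R_\pm$. So $L_+$ has exactly $N$ negative eigenvalues and $\|L_+^{-1}\|=O(\ep^{-2})$. Likewise $L_-$ has exactly $N-1$ negative eigenvalues, and its kernel is spanned by $u$.

Let $h=-\frac12\sum_k[s_k+(x-X_k)s_k']$. By (\ref{gen}), $d=L_+h-u$ is $O_*(\ep^2)$, and
\begin{align*}
\la u,L_+^{-1}u\ra&=\la h,L_+h\ra-2\la h,d\ra+\la d,L_+^{-1}d\ra\\
&=-N/2+o(1).
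\end{align*}
This proves $\la a_0,\phi\ra>0$.

\emph{Step 2: slow modes.} The leading part of (\ref{schur}) is singular at $2N-1$ positive values of $\lambda$:
\[
\sqrt{16\kappa_k+4\ep^2}\quad(k\ge0),\qquad 4\sqrt{\kappa_k}\quad(k\ge1).
\]
The real intervals of radius $\ep^{3/2}$ about these values are disjoint. Across each, one eigenvalue of the leading part changes sign and reaches size at least $\ep^{5/2}$ at both ends. The other eigenvalues stay at least $\ep^2$ in modulus, and the remainder is $O_*(\ep^3)$. So $\det S$ has a real zero in each interval. Its unit null vector $\xi$ lies within $O_*(\ep)$ of the first block for the first family, and of the second block for the second.

Let $(a,b)$ be the corresponding kernel element. Differentiating the Schur complement gives $2\la a,b\ra=-\xi\cdot S'(\lambda)\xi$. By Cauchy's estimate, $S'=\diag(-\lambda,\lambda)+O_*(\ep^2)$. Hence $\la a,b\ra$ is positive for the first family and negative for the second. In the second we reverse the signs of $b$ and $\lambda$. This gives (\ref{freq}) with $\omega_k=4\mu\sqrt{\kappa_k}$. The root with $k=0$ is exactly $\nu=2$, since $\cL_+\phi'=-2y\phi$ and $\cL_-(y\phi)=-2\phi'$.

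On a small fixed circle $|\lambda|=c_0$, the matrix $S$ is a small relative perturbation of $\frac12\lambda^2\diag(-1,1)$. So $\det S$ has exactly $4N$ zeros inside. It is even in $\lambda$, by the symmetry $b\mapsto-b$, and it vanishes at $0$. The zeros already found therefore exhaust the count. In particular the nonzero ones are simple, and hence analytic in $\mu$.

\emph{Step 3: fast modes.} Fix $\mu$. The stated orthogonality relations for the slow modes follow from the symmetry of $\cL_\pm$, because their $\nu^2$ are distinct and nonzero. Together with $a_0$ and $i\phi$ they span an $A$-invariant space of dimension $4N$ on which $\Omega$ is nondegenerate. Let $E$ be its $\Omega$-orthogonal complement, which is also invariant.

If $a+ib\in E$, then $a$ is $\cL_+$-orthogonal to $a_0$ and to the $a_j$ of the phase modes. These span $N$ negative directions of $\cL_+$, which is the maximum. Similarly, $b$ is $\cL_-$-orthogonal to $N-1$ negative directions of $\cL_-$, and $\la b,a_0\ra=0$ excludes the kernel. So the conserved energy $\la a,\cL_+a\ra+\la b,\cL_-b\ra$ is positive definite on $E\cap\Sigma$. Since $\cL_\pm$ have compact resolvent, it is equivalent to $\|z\|_\Sigma^2$ there.

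For the energy inner product, $A$ generates an isometric group and has compact resolvent. Diagonalizing $-A^2=\diag(\cL_-\cL_+,\cL_+\cL_-)$ in each parity class gives a complete orthogonal set of modes with $\nu_j>0$. By Step 2 they satisfy $\nu_j\ge c_0\mu$.

On $E$ we now have $\|z\|_\Sigma^2\asymp\sum\nu_j|\zeta_j|^2$. Coercivity gives $\|Az\|_{\Sigma^*}\asymp\|z\|_\Sigma$, so $\|z\|_{\Sigma^*}^2\asymp\sum\nu_j^{-1}|\zeta_j|^2$. The projection onto $E$ is bounded on $\Sigma$ and on its dual $\Sigma^*$. Interpolation then gives $\|z\|^2\asymp\sum|\zeta_j|^2$.
\end{proof}

Consider now the linearized period map. By (\ref{ideal}),
\[
M_*:=e^{-i\vartheta}\,d\Phi_*(\phi)=pP\,e^{\pi A/2}.
\]
In the coordinates (\ref{expand}) it acts by
\begin{gather*}
(\alpha,\beta)\mapsto(\alpha,\beta+\pi\alpha/2),\\
\zeta_j\mapsto m_j\zeta_j,\qquad m_j=\pm e^{-i\pi\nu_j/2},
\end{gather*}
with the plus sign for modes of parity $p$. The center-of-mass mode has parity $-p$ and multiplier $1$. Let $\mathcal S$ be the closure of the set of all the other $m_j$. A parametric resonance is a pair $m,m'\in\mathcal S$ with $mm'=1$.

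\begin{lemma}\label{nonres}
For all large $\mu$ outside a countable set, $\mathcal S$ is disjoint from its complex conjugate $\bar{\mathcal S}$.
\end{lemma}

\begin{proof}
We first show that $m_j\to e^{-i\vartheta}$. Write $A=A_0+B$ with $A_0=-i(H+\mu)$ and $|Bz|\le6\phi^2|z|$. Then $pPe^{\pi A_0/2}=e^{-i\vartheta}$. If $z=\sum z_nh_n$ in normalized Hermite functions, then
\[
\int_0^\pi\|\phi^2e^{\tau A_0}z\|^2d\tau=\pi\sum_n|z_n|^2\|\phi^2h_n\|^2 .
\]
Since $\|h_n\|_\infty\to0$, Duhamel's formula shows that $M_*-e^{-i\vartheta}$ is compact on $L^2$. By Lemma \ref{modes}, $\|a_j\|\asymp1$ and $a_j\to0$ weakly. Hence
\[
{\rm Re}\,m_j\,a_j+i\,{\rm Im}\,m_j\,b_j-e^{-i\vartheta}a_j\to0 .
\]
Pairing the real and imaginary parts with $a_j$ gives ${\rm Re}\,m_j\to\cos\vartheta$ and ${\rm Im}\,m_j+\|a_j\|^2\sin\vartheta\to0$. As $|m_j|=1$, the claim follows.

Note that $e^{-i\vartheta}=\pm e^{-i\pi(\mu+1)/2}$. Form the list of frequencies consisting of the $\nu_k^\pm$, the fast frequencies, and $\mu+1$. A resonance requires two members of the list, possibly the same one, to sum to an even integer. Let $\mathcal R_n$ be the set of $\mu$ in our half-line $(\mu_0,\infty)$ at which some sum equals $2n$.

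By (\ref{freq}), $\nu_k^++\nu_k^-=(2+o(1))/\omega_k$ lies in $(0,1)$ for large $\mu$. Every other sum tends to infinity in modulus as $\mu\to\infty$, uniformly over the list. So $\mathcal R_n$ is bounded above.

Near any $\mu_1>\mu_0$, the slow frequencies are bounded, so only frequencies below some fixed cutoff can sum to $2n$. Choose the cutoff not to be a frequency at $\mu_1$. Take the product of $\nu+\nu'-2n$ over all pairs in the list, omitting the fast frequencies above the cutoff. This product is a symmetric polynomial in the remaining fast frequencies, with analytic coefficients. Those frequencies are the eigenvalues of $iA$ inside a fixed contour. In the variable $x$, the operator $A$ is an analytic family with fixed domain and compact resolvent. So symmetric polynomials in them are analytic in $\mu$ \cite{Kato}.

Thus $\mathcal R_n$ is locally the zero set of an analytic function. It is therefore discrete or equal to the whole half-line, and boundedness excludes the latter. The union of the $\mathcal R_n$ is countable.
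\end{proof}

\section{Exactly periodic molecules and multibit transmission}\label{exact}

We can now prove the theorem. Choose $\mu$ so that Lemma \ref{nonres} holds for all $N\le N_{\max}$. It suffices to treat each $N$ and take the smallest $\rho_0$. Since $\mathcal S$ is compact and disjoint from $\bar{\mathcal S}$, it has positive distance from $\bar{\mathcal S}$ and from $1$.

\emph{Periodicity and shape.} Let $\Sigma_p$ be the subspace of $\Sigma$ with parity $p$, which $\Phi$ preserves. We solve
\begin{equation}\label{fixed}
e^{-i\vartheta}\Phi(f)-(1+\sigma)f=0
\end{equation}
for $\sigma\in\mathbb R$ and $f\in\Sigma_p$ with $\la f,i\phi\ra=0$. At $(\psi_a,\psi_n)=(\psi_*,0)$ a solution is $(f,\sigma)=(\phi,0)$. The derivative there is $(z,\sigma)\mapsto(M_*-1)z-\sigma\phi$.

The center-of-mass mode is not in $\Sigma_p$, and all other $m_j$ stay away from $1$. By Lemma \ref{modes}, $M_*-1$ on $\Sigma_p$ therefore has kernel $\mathbb Ri\phi$ and range $\{z:\la z,\phi\ra=0\}$. So the derivative is an isomorphism onto $\Sigma_p$. By Lemma \ref{flow} and the implicit function theorem, (\ref{fixed}) has a solution for small $\rho$, with $f-\phi=O(\rho)$ in $\Sigma$ and $\sigma=O(\rho)$. Since $\|\Phi(f)\|=\|f\|$, we must have $\sigma=0$. This proves (a), with $f_N=f$.

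By Lemma \ref{flow}, $v(\tau)=e^{-i\tau H}\tilde Q(r)$ differs from $e^{i\mu\tau}\phi$ by $O(\rho)$ in $\Sigma$, uniformly along the anomalous segment. Equation (\ref{lens}) and Lemma \ref{chain} now give (b).

\emph{Linear stability.} The operator $M=e^{-i\vartheta}d\Phi(f)$ preserves $\Omega$, and $\|M-M_*\|=O(\rho)$ as an operator on $L^2$. Regard $z$ as the real pair $(a,b)$ and complexify. The Hermitian form
\[
[(a,b)]={\rm Im}\int a\bar b
\]
is invariant under every real $\Omega$-preserving map. The eigenvector of $M_*$ for $m_j$ is $e_j=(a_j,-ib_j)$, and $[\sum t_je_j]=\sum|t_j|^2$. Because $\mathcal S\cap\bar{\mathcal S}=\emptyset$, the spectral subspace of $M_*$ for $\mathcal S$ is the closed span of these $e_j$, with the center-of-mass mode left out. By Lemma \ref{modes} the form is uniformly positive on it.

The spectrum of $M_*$ has three separated parts, $\mathcal S$, $\bar{\mathcal S}$ and $\{1\}$. For small $\rho$, the corresponding Riesz projections of $M$ are close in norm to those of $M_*$. Call their ranges $V$, $\bar V$ and $V_1$. The form remains uniformly positive on $V$, so $M$ is unitary on $V$ in an equivalent norm. By conjugation the same holds on $\bar V$.

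The real part of $V_1$ has dimension four, and $\Omega$ is nondegenerate on it. Equation (\ref{nls}) is invariant under phase rotations, time shifts, and the boosts
\[
Q\mapsto e^{i(kT-k^2r)}Q(Z,T-2kr).
\]
Since $r(L)=0$, all three commute with $\Phi$. So $M$ fixes $if$, $f'$ and $iTf$. These three vectors are independent, being close to $i\phi$, $\phi'$ and $iT\phi$.

For any fixed vector $e$ of $M$ we have $\Omega((M-1)z,e)=0$. Within $V_1$, the $\Omega$-complement of the three fixed vectors is one dimensional, and it contains $if$. Hence $M-1$ maps $V_1$ into the span of $if$.

It follows that $M$ is an isometry of the quotient $L^2/\mathbb Rif$ for an equivalent norm $|\cdot|$. Its spectrum lies on the unit circle, and $M^nz$ is bounded apart from a multiple of $if$ of size $O(n)$. This proves (c).

\emph{Finite perturbations.} Write $Q(nL)=e^{i\alpha_n}(f+z_n)$, choosing $\alpha_n$ to minimize $\|z_n\|$. Then $\la z_n,if\ra=0$, so $\|z_n\|\asymp|z_n|$. By analyticity,
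\[
e^{-i\vartheta}\Phi(f+z_n)=f+Mz_n+O(\|z_n\|^2).
\]
Readjusting the phase by an angle $O(\|z_n\|)$ adds a multiple of $if$ and another $O(\|z_n\|^2)$. Therefore
\[
|z_{n+1}|\le|z_n|+C_1|z_n|^2 .
\]
By induction, $|z_n|\le2|z_0|$ for $n\le1/(4C_1|z_0|)$. This gives (d) and completes the proof of the theorem.

To encode $b$ bits, take $N_{\max}=2^b-1$ and add the empty symbol $f_0=0$. The energies $\|f_N\|^2=[2N+o(1)]\sqrt\mu$ distinguish the $2^b$ symbols. They can also be sent in sequence.

\begin{corollary}
Let $N_1,\dots,N_J$ be any word in this alphabet. Let $\|g_j-f_{N_j}\|\le\delta$ with $0<\delta\le c$, and let $n\le c/\delta$. If the clock period $T_c$ is large enough, the field launched as $\sum_jg_j(T-jT_c)$ satisfies
\[
\Big\|Q(nL)-\sum_je^{i\alpha_j}f_{N_j}(\cdot-jT_c)\Big\|\le2CJ\delta
\]
for some phases $\alpha_j$.
\end{corollary}

\begin{proof}
Propagate each $g_j$ separately over $n$ periods. Each solution can be approximated in $L^8L^4$ by functions of compact support. By (\ref{holder}), the sum of their translates then solves the equation with an error that tends to zero in $L^{8/7}L^{4/3}$ as $T_c\to\infty$. The estimates of Lemma \ref{flow} show that this sum differs from $Q$ by $o(1)$ in $L^2$. Apply (d), with $C\ge1$, to each occupied slot, and conservation of $\|Q\|$ to each empty one.
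\end{proof}

\section{Conclusion}

We have shown that one DM fiber can carry molecules of $1,2,\dots,N_{\max}$ antiphase solitons that repeat exactly and are linearly stable. The chirp supplies the attraction that balances the repulsion between neighbors. Equations (\ref{sep}) and (\ref{freq}) give the bond lengths and the vibration frequencies. With $N_{\max}=7$ this provides an exactly periodic three-bit alphabet of the kind proposed in \cite{B}, and there is no upper limit on the number of bits.

The result requires zero mean dispersion and a taper of dispersion or power, so it does not cover the uniform two-step fiber simulated in \cite{B}. Nonlinear stability is proved for order $1/\delta$ periods, not for all distances. We have not estimated the tolerance $\rho_0$ or the clock period $T_c$, and we make no claim about bit rate per unit bandwidth. Such estimates would be the next step toward an experiment.

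\end{document}
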